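\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\md}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A superconducting/normal junction]
{The superconducting/normal junction without magnetic field:
a short proof by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Kachmar's theorems on the Ginzburg-Landau
equation for a superconductor surrounded by a normal material. One
identity for the quotient of two functions yields uniqueness of the
positive solution, both in a bounded domain and in the plane. The same
identity traps the solution between two affine functions of the
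one-dimensional profile. This gives the boundary layer and the two-term
energy expansion with errors $\mathcal O(\e)$ in place of $o(1)$, for
boundaries of class $C^2$. No blow-up, Agmon estimate or higher
regularity at the interface is needed.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega_1,\Omega\subset\R^2$ be bounded domains with $C^2$
boundaries, with $\overline\Omega_1\subset\Omega$. A superconductor
occupies $\Omega_1$ and a normal material occupies
$\Omega_2=\Omega\setminus\overline\Omega_1$. Given $a,m,\mu,\e>0$, put
\[
p=\begin{cases}1&\text{in }\Omega_1,\\ 1/m&\text{in }\Omega_2,\end{cases}
\qquad
f(x,u)=\begin{cases}u^3-u&\text{in }\Omega_1,\\ au&\text{in }\Omega_2.\end{cases}
\]
With no applied field, the energy of an order parameter
$\psi\in H^1(\Omega;\mathbb C)$ and a magnetic potential
$\bA\in H^1(\Omega;\R^2)$ is
\begin{align*}
\mathcal G(\psi,\bA)={}&\int_\Omega p\,|(\nabla-i\bA)\psi|^2
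+\int_{\Omega_1}\Big(\frac{(1-|\psi|^2)^2}{2\e^2}+|{\rm curl}\,\bA|^2\Big)\\
&+\int_{\Omega_2}\Big(\frac a{\e^2}|\psi|^2+\frac1\mu|{\rm curl}\,\bA|^2\Big).
\end{align*}
For real $u$, let $\mathcal G_0(u)=\mathcal G(u,0)$. The Euler-Lagrange
equation of $\mathcal G_0$ is
\begin{equation}\label{GL}
\begin{cases}
-\e^2p\,\Delta u+f(x,u)=0&\text{in }\Omega_1\cup\Omega_2,\\
u\text{ and }p\,\partial_\nu u\text{ have no jump}&\text{across }\partial\Omega_1,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
As in \cite{K}, solutions are weak solutions\footnote{It is classical
that these belong to $H^2(\Omega_1)$ and $H^2(\Omega_2)$, so that the
conditions in \eqref{GL} hold for the traces
\cite[Theorems 4.18 and 4.20]{Mc}. We shall not use this.}, that is,
functions $u\in H^1(\Omega;\R)$ such that
\begin{equation}\label{weak}
\langle N(u),\phi\rangle:=\int_\Omega
\big(\e^2p\,\nabla u\cdot\nabla\phi+f(x,u)\phi\big)=0,
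\qquad\forall\,\phi\in H^1(\Omega).
\end{equation}
Let $\lambda_1(a,m,\e)$ be the infimum, over $\phi\in H^1(\Omega)$ with
$\|\phi\|_{L^2}=1$, of
\[
Q(\phi)=\int_\Omega p|\nabla\phi|^2-\frac1{\e^2}\int_{\Omega_1}\phi^2
+\frac a{\e^2}\int_{\Omega_2}\phi^2 .
\]
We prove all four main results of Kachmar
\cite[Theorems 1.1, 1.2, 1.4 and 1.5]{K}.

\begin{thm}\label{T1}\
\begin{enumerate}
\item If $\lambda_1(a,m,\e)<0$, then \eqref{GL} has exactly one
non-negative solution $u_\e\not\equiv0$. It is continuous, and
$0<u_\e<1$, on $\overline\Omega$.
\item If $\lambda_1(a,m,\e)\geq0$, the only solution is $u_\e\equiv0$.
\item Every minimizer $(\psi,\bA)$ of $\mathcal G$ satisfies $|\psi|=u_\e$.
\item If $\Omega$ is simply connected, the minimizers of $\mathcal G$
are exactly the pairs $(u_\e e^{i\chi},\nabla\chi)$ with
$\chi\in H^2(\Omega)$.
\end{enumerate}
\end{thm}

Case (1) occurs when $\e^{-2}$ exceeds the first Dirichlet eigenvalue of
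$\Omega_1$, as one sees by inserting the eigenfunction in $Q$. To
describe $u_\e$ for small $\e$, let $t(x)$ be the signed distance to
$\partial\Omega_1$, positive in $\Omega_1$, and let
\begin{equation}\label{U}
U(t)=\begin{cases}
\dfrac{\beta e^{\sqrt2\,t}-1}{\beta e^{\sqrt2\,t}+1},&t\geq0,\\[2mm]
A\,e^{\sqrt{am}\,t},&t<0,\end{cases}
\qquad
\beta=\frac{\sqrt{2m}+\sqrt{a+2m}}{\sqrt a},\quad
A=\frac{\beta-1}{\beta+1}.
\end{equation}

\begin{thm}\label{T2}
As $\e\to0$,
\begin{equation}\label{layer}
\max_{x\in\overline\Omega}\big|u_\e(x)-U\big(t(x)/\e\big)\big|=\mathcal O(\e).
\end{equation}
Moreover, $u_\e\to1$ in $C^2(K_1)$ and $u_\e\to0$ in $C^2(K_2)$,
exponentially fast, for all compact sets $K_1\subset\Omega_1$ and
$K_2\subset\Omega_2$.
\end{thm}

The energy density of the profile is
\[
E=U'^2+\tfrac12(1-U^2)^2\quad(t>0),\qquad
E=\tfrac1mU'^2+aU^2\quad(t<0).
\]
Let $\kappa$ be the curvature of $\partial\Omega_1$, counted positive
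when $\Omega_1$ is a disc.

\begin{thm}\label{T3}
As $\e\to0$,
\[
\mathcal G_0(u_\e)=c_1\frac{|\partial\Omega_1|}\e
-c_2\int_{\partial\Omega_1}\kappa\,\md s+\mathcal O(\e),
\]
where
\begin{align}
c_1&=\int_\R E(t)\,\md t=\frac{4\sqrt2\,(3\beta+1)}{3(\beta+1)^3}
+\sqrt{\frac am}\,A^2,\label{c1}\\
c_2&=\int_\R tE(t)\,\md t=\frac43\Big[\ln\frac{1+\beta}\beta
-\frac\beta{(1+\beta)^2}\Big]-\frac{A^2}{2m}.\label{c2}
\end{align}
\end{thm}

The last result concerns the flat junction.

\begin{thm}\label{T4}
Let $\Omega=\R^2$, $\Omega_1=\{x_2>0\}$ and $\e=1$. Let $u\geq0$ be
bounded, of class $C^2$ in each of the closed half-planes
$\{\pm x_2\geq0\}$, and satisfy the first two lines of \eqref{GL}. Then
$u\equiv0$ or $u(x)=U(x_2)$. Both functions are solutions.
\end{thm}

\begin{rem}\label{corr}
Two points in the arXiv text of \cite{K} need correction. The zero
solution must be set aside in its Theorem 1.5. Also, $c_1$ and $c_2$
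are defined there by the same integrals as above, but the contributions
of $t<0$ are miscalculated in its formulas (6.5) and (6.6). The
assertion that $c_2$ is always positive is false; see
Section~\ref{const}.
\end{rem}

The proof in \cite{K} follows the scheme of Lu and Pan \cite{LP} for the
de\,Gennes boundary condition. Theorem~\ref{T4} comes first, through
five lemmas based on maximum principles and limits of translates.
Theorem~\ref{T2} is deduced by blow-up. This requires piecewise $H^k$
estimates for the transmission problem, a lower bound that excludes the
zero limit, and Agmon estimates. The later papers \cite{K2,K3} on
related models also proceed by classification and blow-up.

Our argument works directly at fixed $\e$. If $V$ is the function
$U(t(x)/\e)$, flattened away from the interface, then
\begin{equation}\label{idea}
V\pm C\e\,(V+A^3)
\end{equation}
are a supersolution and a subsolution. Indeed, multiplying $V$ by a
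constant gains a strict sign in $\Omega_1$, and adding a smaller
constant gains one in $\Omega_2$. Neither operation disturbs the
conditions on $\partial\Omega_1$ and $\partial\Omega$. Comparison gives
\eqref{layer}, and the rate in \eqref{layer} reduces Theorem~\ref{T3} to
expanding a square. Theorem~\ref{T4} is not needed for this, and follows
from one choice of test function.

The general tools are known. The quotient identity is Picone's, used as
by Brezis and Oswald \cite{BO}. Division by a positive solution was
applied to discontinuous Ginzburg-Landau energies by Lassoued and
Mironescu \cite{LM}. It gives uniqueness for positive pinning terms in
\cite{DRS}, and the bound $|\psi|\leq u_\e$ in \cite{K2} by a truncation
like that of Lemma~\ref{comp}. The cut-off argument of
Section~\ref{plane} is that of the Liouville theorem of Berestycki,
Caffarelli and Nirenberg \cite{BCN}. Making barriers from approximate
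solutions is a standard method in singular perturbations; see
Levashova, Nefedov and Orlov \cite{LNO} for discontinuous reaction
terms. What we add is the explicit choice \eqref{idea}, which needs no
corrector, and the resulting short route to the four theorems.

Section~2 contains the comparison principle and the other
preliminaries. Theorems \ref{T1}, \ref{T4}, \ref{T2} and \ref{T3} are
proved in Sections 3, 4, 5 and 6 respectively. From elliptic theory we
use only the maximum principles and interior estimates for the
Laplacian \cite{GT}.

\section{Preliminaries}

\subsection{A comparison principle}
We write $N(u)\leq0$ if $\langle N(u),\phi\rangle\leq0$ for every
non-negative $\phi\in H^1(\Omega)$, and likewise for $N(u)\geq0$. Let
$u,v,\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ with $\inf v>0$, and put
$q=u/v$. Since $v\nabla u-u\nabla v=v^2\nabla q$ and the linear terms of
$f$ cancel,
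\begin{equation}\label{pic}
\langle N(u),v\zeta\rangle-\langle N(v),u\zeta\rangle
=\e^2\int_\Omega p\,v^2\,\nabla q\cdot\nabla\zeta
+\int_{\Omega_1}uv\,(u^2-v^2)\,\zeta .
\end{equation}

\begin{lem}\label{comp}
Let $u,v\in H^1(\Omega)\cap L^\infty(\Omega)$ with $\inf v>0$. If
$N(u)\leq0\leq N(v)$, then $u\leq v$.
\end{lem}

\begin{proof}
Take $\zeta=(q-1)_+$. Both $v\zeta$ and $u\zeta$ are non-negative, so
the left side of \eqref{pic} is at most $0$. Both integrands on the
right are non-negative, hence they vanish. The first shows that $\zeta$
is constant in $\Omega$, and the second that $\zeta=0$ in $\Omega_1$.
\end{proof}

\subsection{Boundary coordinates}\label{coord}
Near a compact $C^2$ curve the signed distance is of class $C^2$
\cite[Section 14.6]{GT}. Fix $t_0>0$ so small that the collar
$\{|t|\leq2t_0\}$ lies in $\Omega$, that $t$ is $C^2$ there, and that
the collar is parametrized by $t$ and the arc length $s$ on the
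components of $\partial\Omega_1$. In the collar, $|\nabla t|=1$ and
$\md x=(1-t\kappa(s))\,\md s\,\md t$.

\subsection{Continuity and positivity}
The next lemma is a routine consequence of the De~Giorgi-Nash-Moser
theory \cite[Chapter 8]{GT}. We give an elementary proof instead, using
the Courant-Lebesgue argument and Moser's logarithmic test function.

\begin{lem}\label{reg}
A non-negative solution $u\not\equiv0$ of \eqref{GL} is smooth in
$\Omega_1\cup\Omega_2$. It is continuous, and $0<u<1$, on
$\overline\Omega$.
\end{lem}

\begin{proof}
Testing \eqref{weak} with $(u-1)_+$ gives $u\leq1$. Interior regularity
then gives smoothness off $\Sigma=\partial\Omega_1\cup\partial\Omega$.

Let $L=-{\rm div}(p\nabla\,\cdot\,)$, understood weakly as in
\eqref{weak}. Put $p_0=\min p$, $d={\rm dist}(\cdot,\Sigma)$ and
$S=\Omega\cap\{d<r\}$. On $\Sigma$ we have $\nabla(d^2)=0$ and
$\Delta(d^2)=2$. Thus no terms on $\Sigma$ arise when integrating by
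parts, and for small $r$,
\begin{equation}\label{d2}
L(d^2)\leq-p_0\quad\text{in }S.
\end{equation}
Here an inequality in $G\subset\Omega$ is tested on the non-negative
functions of $H^1(\Omega)$ that vanish outside $G$. We use the weak
maximum principle: if $M\geq0$, $(L+M)z\leq0$ in $G$, and $z\leq0$ on
$\Omega\cap\partial G$, then $z\leq0$ in $G$. For the sets $G$ below,
this follows by testing with $z_+$ extended by zero.

\smallskip\noindent
{\it Step 1. Continuity.} Let $B_\rho$ be the disc of radius $\rho$
centered at $x_0\in\Sigma$. For small $\rho$, the set
$\gamma_\rho=\Omega\cap\partial B_\rho$ is a circle or an arc, so
\[
({\rm osc}_{\gamma_\rho}u)^2\leq2\pi\rho\int_{\gamma_\rho}|\nabla u|^2
\quad\text{for a.e. }\rho.
\]
As $\int_0\md\rho/\rho=\infty$, this oscillation tends to $0$ along a
sequence $\rho\to0$. With $b=\|Lu\|_\infty/p_0$, \eqref{d2} gives
$L(\pm u+bd^2)\leq0$ in $\Omega\cap B_\rho$, whence
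$\pm u\leq\sup_{\gamma_\rho}(\pm u)+b\rho^2$ there. So $u$ has a limit
at every $x_0\in\Sigma$, and $u\in C(\overline\Omega)$.

\smallskip\noindent
{\it Step 2. Strict bounds.} Let $w$ be $u$ or $1-u$. Then $w\geq0$,
$w\not\equiv0$, and $(L+M)w\geq0$ with $M=(a+2)/\e^2$. Testing with
$1/(w+\delta)$ gives
\[
\int_\Omega p\,|\nabla\ln(1+w/\delta)|^2\leq M|\Omega|,\qquad\delta>0.
\]
If $w$ vanished on a disc, Poincar\'e's inequality would bound
$\ln(1+w/\delta)$ in $L^2(\Omega)$ as $\delta\to0$, forcing $w\equiv0$.
Hence $w>0$ in $\Omega_1\cup\Omega_2$ by the strong maximum principle.
Now take $r$ so small that $2Mr^2\leq p_0$, and $\delta>0$ so small that
$w\geq2\delta r^2$ on $\Omega\cap\{d=r\}$. By \eqref{d2},
$(L+M)(r^2+d^2)\leq0$ in $S$. Therefore
$w\geq\delta(r^2+d^2)\geq\delta r^2$ in $S$.
\end{proof}

\section{Existence and uniqueness in bounded domains}

\begin{proof}[Proof of Theorem~\ref{T1}]
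The functional
\[
\mathcal G_0(u)=\mathcal G_0(0)+Q(u)+\frac1{2\e^2}\int_{\Omega_1}u^4
\]
is coercive and weakly lower semicontinuous on $H^1(\Omega)$, and
$\mathcal G_0(|u|)=\mathcal G_0(u)$. So it has a non-negative minimizer,
which solves \eqref{GL}.

(1) If $Q(\phi)<0$, then $\mathcal G_0(\delta\phi)<\mathcal G_0(0)$ for
small $\delta>0$, so $0$ is not a minimizer. Lemma~\ref{reg} gives
continuity and the bounds, and then Lemma~\ref{comp} gives uniqueness.

(2) Testing \eqref{weak} with $u$ gives
$Q(u)+\e^{-2}\int_{\Omega_1}u^4=0$. If $Q\geq0$, then $u=0$ in
$\Omega_1$ and $Q(u)=0$, which forces $u=0$ in $\Omega_2$.

(3) The diamagnetic inequality
$|(\nabla-i\bA)\psi|\geq|\nabla|\psi||$ gives
\[
\mathcal G(\psi,\bA)\geq\mathcal G_0(|\psi|)\geq\mathcal G_0(u_\e)
=\mathcal G(u_\e e^{i\chi},\nabla\chi),\qquad\chi\in H^2(\Omega).
\]
So the pairs on the right are minimizers. For any minimizer equality
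holds throughout, hence ${\rm curl}\,\bA=0$ and $|\psi|$ minimizes
$\mathcal G_0$. Thus $|\psi|=u_\e$.

(4) If $\Omega$ is simply connected, then $\bA=\nabla\chi$ with
$\chi\in H^2(\Omega)$. This settles the case $u_\e\equiv0$. Otherwise
$z=e^{-i\chi}\psi/u_\e\in H^1(\Omega;\mathbb C)$ has modulus one, and
$|(\nabla-i\bA)\psi|^2=|\nabla u_\e|^2+u_\e^2|\nabla z|^2$. Equality
above forces $z$ to be constant, and we absorb its phase into $\chi$.
\end{proof}

\section{Existence and uniqueness in $\R^2$}\label{plane}

By \eqref{U}, $U$ is continuous and increases from $0$ to $1$, with
$U(0)=A$, and
\begin{equation}\label{first}
U'=\frac{1-U^2}{\sqrt2}\ \ (t>0),\qquad U'=\sqrt{am}\,U\ \ (t<0),\qquad
\frac{1-A^2}{\sqrt2}=\sqrt{\frac am}\,A.
\end{equation}
Consequently,
\begin{equation}\label{ode}
U''=U^3-U\ \ (t>0),\qquad \tfrac1mU''=aU\ \ (t<0),\qquad
U'(0_+)=\tfrac1mU'(0_-).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
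By \eqref{ode}, $v(x)=U(x_2)$ is a positive solution. Both $u$ and $v$
are locally Lipschitz and satisfy \eqref{weak} for compactly supported
Lipschitz $\phi$. Let $q=u/v$, and take $\zeta=\eta^2(q-1)$ in
\eqref{pic}, with $\eta$ Lipschitz and compactly supported. Since
$\nabla q\cdot\nabla\zeta=|\nabla(\eta(q-1))|^2-(q-1)^2|\nabla\eta|^2$,
we get
\[
\int_{\R^2}p\,v^2\,|\nabla(\eta(q-1))|^2
+\int_{\{x_2>0\}}\eta^2\,u(u+v)(u-v)^2
=\int_{\R^2}p\,(u-v)^2|\nabla\eta|^2 .
\]
For $\rho>1$ choose $\eta=\min\{1,(2-\ln|x|/\ln\rho)_+\}$. Then $\eta=1$
for $|x|\leq\rho$, and $\int|\nabla\eta|^2=2\pi/\ln\rho$. As $u-v$ is
bounded, the right side tends to $0$ when $\rho\to\infty$. Both
integrands on the left are non-negative. The first shows that $q$ is
constant, and the second that the constant is $0$ or $1$.
\end{proof}

\section{Asymptotic behavior}

We return to bounded domains. From now on $\e$ is small and constants do
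not depend on it. \emph{Exponentially small} means
$\mathcal O(e^{-c/\e})$ for some $c>0$.

Fix a smooth, odd, non-decreasing function $\theta$ such that
$\theta(t)=t$ on $[0,t_0]$ and $\theta$ is constant on
$[2t_0,\infty)$. Put
\[
V(x)=U\big(\theta(t(x))/\e\big).
\]
Then $0<V<1$ on $\overline\Omega$, and $V\geq A$ in $\Omega_1$. By
\eqref{ode}, $V$ satisfies the transmission conditions in \eqref{GL},
and it is constant near $\partial\Omega$. Hence
$\langle N(V),\phi\rangle=\int_\Omega R\phi$, where
$R=-\e^2p\,\Delta V+f(x,V)$ is computed separately in $\Omega_1$ and
$\Omega_2$. Again by \eqref{ode},
\[
R=-\e\,p\,U'(t/\e)\,\Delta t\qquad\text{where }0<|t|<t_0.
\]
The functions $U-1_{\{t>0\}}$, $U'$ and $U''$ decay exponentially at
$\pm\infty$. So where $|t|\geq t_0$, the functions $R$, $V-U(t/\e)$ and
the energy density of $V$ are exponentially small. It follows that
\begin{equation}\label{res}
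\|R\|_{L^\infty}\leq C_0\,\e,\qquad
\|R\|_{L^1}=\mathcal O(\e^2),\qquad
\int_{\Omega_1}(1-V^2)=\mathcal O(\e).
\end{equation}

\begin{prop}\label{barrier}
We have $\|u_\e-V\|_{L^\infty(\Omega)}=\mathcal O(\e)$.
\end{prop}

\begin{proof}
For $|\sigma|\leq1$ let $V_\sigma=V+\sigma(V+A^3)$. Since
$\nabla V_\sigma=(1+\sigma)\nabla V$,
\begin{align*}
N(V_\sigma)&=(1+\sigma)R+f(x,V_\sigma)-(1+\sigma)f(x,V)\\
&=(1+\sigma)R+\sigma g+\mathcal O(\sigma^2),
\end{align*}
uniformly in $x$ and $\e$, where
\[
g=2V^3+A^3(3V^2-1)\quad\text{in }\Omega_1,\qquad
g=aA^3\quad\text{in }\Omega_2.
\]
As $V\geq A$ in $\Omega_1$, we have $g\geq g_0:=\min(1,a)A^3$
everywhere. Take $\sigma=3C_0\e/g_0$. For small $\e$, \eqref{res} gives
$N(V_{-\sigma})\leq0\leq N(V_\sigma)$. Both $u_\e$ and $V_\sigma$ have a
positive infimum, so Lemma~\ref{comp} yields
$V_{-\sigma}\leq u_\e\leq V_\sigma$. Thus $|u_\e-V|\leq2\sigma$.
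\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Proposition~\ref{barrier} proves \eqref{layer}. It also gives
$u_\e\geq A/2$ in $\Omega_1$. Let $w=1-u_\e$ in $\Omega_1$ and $w=u_\e$
in $\Omega_2$. Then $0\leq w\leq1$ and
\begin{equation}\label{w}
\e^2\Delta w=(1-w)(2-w)\,w\quad\text{in }\Omega_1,\qquad
\e^2\Delta w=am\,w\quad\text{in }\Omega_2.
\end{equation}
So $\e^2\Delta w\geq k^2w$ in both sets, with $k=\sqrt{\min(A/2,am)}$.
If the square $\{\max_j|x_j-y_j|\leq r\}$ lies in one of them, the
maximum principle gives, on that square,
\[
w(x)\leq\frac{\cosh(k(x_1-y_1)/\e)+\cosh(k(x_2-y_2)/\e)}{\cosh(kr/\e)}.
\]
Taking $x=y$ shows that $w$ is exponentially small on compact subsets of
$\Omega_1\cup\Omega_2$. For concentric discs $B\Subset B'$ we have the
interior estimate $\sup_B|\nabla z|\leq C\sup_{B'}(|z|+|\Delta z|)$
\cite[Theorem 3.9]{GT}. Apply it to $z=w$ and then to $z=\partial_jw$.
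By \eqref{w}, each step loses only a factor $\mathcal O(\e^{-2})$, so
$w$ is exponentially small in $C^2(K_1\cup K_2)$.
\end{proof}

\section{Energy estimate}

\subsection{Proof of the expansion in Theorem~\ref{T3}}
Put $h=u_\e-V$. Expanding the squares gives
\begin{align*}
\e^2\big(\mathcal G_0(u_\e)-\mathcal G_0(V)\big)
={}&2\int_\Omega Rh-\int_{\Omega_1}(1-V^2)h^2\\
&+\e^2\int_\Omega p|\nabla h|^2
+\frac12\int_{\Omega_1}(u_\e^2-V^2)^2+a\int_{\Omega_2}h^2 .
\end{align*}
The first two terms are $\mathcal O(\e^3)$ by \eqref{res} and
Proposition~\ref{barrier}, and the last three are non-negative. The left
side is at most $0$, because $u_\e$ minimizes $\mathcal G_0$. Hence
$\mathcal G_0(u_\e)=\mathcal G_0(V)+\mathcal O(\e)$. In the coordinates
of Section~\ref{coord}, up to exponentially small terms,
\[
\mathcal G_0(V)=\frac1{\e^2}\int_{\partial\Omega_1}\int_{-t_0}^{t_0}
E(t/\e)\,(1-t\kappa(s))\,\md t\,\md s
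=c_1\frac{|\partial\Omega_1|}\e-c_2\int_{\partial\Omega_1}\kappa\,\md s,
\]
with $c_1=\int_\R E\,\md t$ and $c_2=\int_\R tE\,\md t$.

\subsection{The constants}\label{const}
For $t>0$, \eqref{first} gives $E=\sqrt2\,(1-U^2)U'$, so that
\[
\int_t^\infty E=\frac{\sqrt2}3\,(1-U(t))^2(2+U(t)).
\]
At $t=0$ this is the first term of \eqref{c1}. Integrating once more,
with $\md t=\sqrt2\,\md U/(1-U^2)$, we find
\[
\int_0^\infty tE\,\md t=\frac23\int_A^1\Big(\frac2{1+U}-U\Big)\md U
=\frac43\ln\frac2{1+A}-\frac{1-A^2}3,
\]
which is the first term of \eqref{c2}. For $t<0$ we have
$E=2aA^2e^{2\sqrt{am}\,t}$, so
\[
\int_{-\infty}^0E\,\md t=\sqrt{\frac am}\,A^2,\qquad
\int_{-\infty}^0tE\,\md t=-\frac{A^2}{2m}.
\]
This completes the proof of Theorem~\ref{T3}.\hfill$\Box$

\smallskip
The numbers $\beta$ and $A$ depend only on $a/m$. With this ratio fixed,
$c_2$ is therefore negative for small $m$ and positive for large $m$,
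which justifies Remark~\ref{corr}.

\end{document}
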